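\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\title[The multiplicative energy of a difference set]{An elementary bound on the multiplicative energy of a difference set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton and Zhelezov bounded the multiplicative energy of a difference set by combining the Subspace Theorem with a quantitative Freiman theorem. We give a short proof which needs neither, and which yields the stronger estimate $E^*(A-A)\ll |A-A|^{3-c}$ for every finite $A\subset\mathbb C$. The only tools are the Balog-Szemer\'edi-Gowers theorem, Pl\"unnecke's inequality and textbook facts about number fields.
\end{abstract}

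\maketitle

\section{Introduction}

A set built from $A\subset\mathbb C$ by both addition and multiplication tends to be much larger than $A$, and in a few cases the sharp lower bound is known.\footnote{The set $A$ is always finite, with $|A|\geq 2$. We write $U\ll V$ or $V\gg U$ if $U\leq CV$ for an absolute constant $C$. Logarithms are natural, and ratio sets are formed with non-zero denominators.} For instance, Balog and Roche-Newton \cite{BRN} showed that
\[
\left|\frac{A+A}{A+A}\right|\gg |A|^2,
\]
and this order is attained by $A=\{1,\dots,n\}$. Roche-Newton and Zhelezov \cite{RNZ} asked which other sets attain it, and proved that any such set has $|A+A|\ll|A|^2\exp(-C\log^{1/3-\eps}|A|)$. We recover their result and its variants in the following form. Throughout, $c$ denotes one fixed positive absolute constant.

\begin{theorem}\label{thm:structure}
Let $A\subset\mathbb C$, and let $B$ be either $A+A$ or $A-A$. If $|B/B|\ll|A|^2$ or $|BB|\ll|A|^2$, then $|B|\ll|A|^{2-c/2}$.
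\end{theorem}

Statements of this kind follow from upper bounds for the \emph{multiplicative energy}
\[
E^*(B):=|\{(b_1,b_2,b_3,b_4)\in B^4: b_1b_2=b_3b_4\}|,
\]
which is trivially $O(|B|^3)$. The main theorem of \cite{RNZ} is the following.

\begin{theorem}[Roche-Newton and Zhelezov]\label{thm:RNZ}
Given $\eps>0$, there exist $C',C''>0$ such that every $A\subset\mathbb C$ satisfies
\[
E^*(A-A)\leq\max\left\{C''|A|^{3+\eps},\ |A-A|^3\exp\left(-C'\log^{1/3-\eps}|A|\right)\right\}.
\]
\end{theorem}

The purpose of this note is to prove Theorem \ref{thm:RNZ} by elementary means. The argument gives a power saving, with no need for the first term in the maximum.

\begin{theorem}\label{thm:main}
Every $A\subset\mathbb C$ satisfies $E^*(A-A)\ll|A-A|^{3-c}$.
\end{theorem}

The proof in \cite{RNZ} starts by using the Balog-Szemer\'edi-Gowers theorem to find a large set $X\subset A-A$ with few products. Sanders' form of Freiman's theorem \cite{Sanders} then places much of $X$ in a group of small rank, and the Subspace Theorem bounds of \cite{ESS,AV} are played against a count of long non-degenerate paths. Nowadays one can replace Sanders' theorem by the weak polynomial Freiman-Ruzsa theorem \cite{GGMT}, as in the work of Mudgal \cite{Mudgal} and of Harrison, Mudgal and Schmidt \cite{HMS}. This gives polynomial bounds, but it still rests on two deep theorems.

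Incidence geometry gives part of the picture. For real sets, Shkredov \cite{Shkredov} proved that $D=A-A$ has $|DD|,|D/D|\gg|D|^{13/12-o(1)}$, and Shkredov and Zhelezov \cite{SZ} proved that $E^*(A\pm A)\ll|A|^{6-\delta}$ for some $\delta>0$, which already implies a version of Theorem \ref{thm:structure}. Neither result contains Theorem \ref{thm:RNZ}: the first does not bound the energy, and the second improves on $|A-A|^3$ only when $|A-A|$ is close to $|A|^2$.

We keep the first step of \cite{RNZ} and replace the rest. The solutions of $x+y=1$ are well separated with respect to the Weil height, so they can serve as the digits of an expansion to a large base, written multiplicatively. Different choices of digits give different products. If the solutions come from a set with few products, then Pl\"unnecke's inequality leaves little room for these products, and so there are few solutions. This digit argument is the new step, and it avoids any mention of rank. After it, we only need to count paths of length two.

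Section 2 contains the proofs of Theorems \ref{thm:main} and \ref{thm:RNZ} and the corresponding bound for sum sets. Theorem \ref{thm:structure} is deduced in Section 3.

\section{Multiplicative energy of difference sets and sum sets}

\subsection{Sets with few ratios have no popular difference}

Our main lemma is the following.\footnote{The stronger bound $O(K^{O(1)})$ follows from \cite[Theorem 1.5]{HMS}, whose proof uses the two deep theorems mentioned above. We do not use that result.}

\begin{lemma}\label{lem:key}
Let $k\geq1$ be an integer and put $\ell=1+1000+\dots+1000^{k-1}$. Let $F$ be a number field, and let $X\subset F^*$ be a finite non-empty set with $|X/X|\leq K|X|$. Then, for every $d\in F^*$,
\[
|\{(x_1,x_2)\in X\times X: x_1-x_2=d\}|\leq 7k\,(K^{\ell}|X|)^{2/k}.
\]
\end{lemma}

We recall the definition of the height; see \cite[Chapter 1]{BG}. For each place $w$ of $F$, let $|\cdot|_w$ be the absolute value extending the usual real or $p$-adic one on $\mathbb Q$, and let $n_w=[F_w:\mathbb Q_w]/[F:\mathbb Q]$. The weights $n_w$ of the archimedean places sum to $1$, and the \emph{product formula} states that
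\[
\sum_w n_w\log|x|_w=0\qquad(x\in F^*).
\]
The \emph{height} $h(x)=\sum_w n_w\log\max(1,|x|_w)$ satisfies, for $x,y\in F^*$ and $m\in\mathbb Z$,
\[
h(xy)\leq h(x)+h(y),\quad h(x^m)=|m|h(x),\quad h(x-y)\leq h(x)+h(y)+\log2.
\]
Multiply points of $F^*\times F^*$ coordinatewise, and write $\|(x,y)\|=h(x)+h(y)$. Then $\|st\|\leq\|s\|+\|t\|$ and $\|s^m\|=|m|\,\|s\|$. In particular $\|s/t\|=\|t/s\|$, and we think of this number as the distance between $s$ and $t$.

We need two separation properties of the line
\[
L=\{(x,y)\in F^*\times F^*: x+y=1\}.
\]
Both are classical in the theory of unit equations, and we prove them in full. The first is the usual gap principle, as used by Beukers and Schlickewei \cite{BS}.

\begin{lemma}\label{lem:gap}
If $s,t\in L$ are distinct, then $\|s\|\leq3\|t/s\|+3$.
\end{lemma}

\begin{proof}
Write $s=(x,y)$ and $t/s=(u,v)$, so that $x+y=1$ and $ux+vy=1$. We have $u\neq v$, since otherwise $u=v=1$. Solving the two equations gives
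\[
x=\frac{1-v}{u-v},\qquad y=\frac{u-1}{u-v}.
\]
Hence $h(x)+h(y)\leq3h(u)+3h(v)+4\log2$, and $4\log 2<3$.
\end{proof}

The second says that small balls contain few points of $L$. Results of this type are due to Schlickewei and Wirsing \cite{SW}, Schmidt \cite{Schmidt} and Beukers and Zagier \cite{BZ}. The proof below follows the well-known method of combining a determinant with Dobrowolski's congruence \cite{Dob}; compare \cite{Schmidt} and \cite[Chapter 4]{BG}.

\begin{lemma}\label{lem:small}
For each $s\in L$, at most $7$ points $t\in L$ satisfy $\|t/s\|\leq1/150$.
\end{lemma}

\begin{proof}
Write $s=(x,y)$, and let $Z$ be the set of the quotients $t/s$ in question. Every $(u,v)\in Z$ satisfies $xu+yv=1$. So, for any three points $(u_i,v_i)\in Z$, the determinant with rows $(1,u_i,v_i)$ vanishes. Expanding it gives $z_1+\dots+z_6=0$, where each $z_\nu$ has the form $\pm u_iv_j$. As $7$ is odd, the determinant with rows $(1,u_i^7,v_i^7)$ equals $7Q$, where
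\[
Q=\frac{z_1^7+\dots+z_6^7}{7}=\frac{z_1^7+\dots+z_6^7-(z_1+\dots+z_6)^7}{7}.
\]
Put $\mu_w=\max_\nu|z_\nu|_w$. The first expression gives $|Q|_w\leq\frac67\mu_w^7$ for archimedean $w$. As $7$ is prime, the second is a form of degree $7$ in the $z_\nu$ with integer coefficients, so $|Q|_w\leq\mu_w^7$ for all other $w$. Moreover $\mu_w\leq\prod_{i=1}^3\max(1,|u_i|_w)\max(1,|v_i|_w)$. If $Q\neq0$, the product formula now gives
\[
0\leq\log\frac67+7\sum_{i=1}^3\|(u_i,v_i)\|\leq-\frac17+\frac{21}{150}<0.
\]
Therefore $Q=0$.

It follows that the vectors $(1,u^7,v^7)$ with $(u,v)\in Z$ lie in a plane. That is, there are $\alpha,\beta,\gamma\in F$, not all zero, such that
\[
\alpha+\beta u^7+\gamma\left(\frac{1-xu}{y}\right)^7=0\qquad\text{for all }(u,v)\in Z.
\]
The left side is a non-zero polynomial in $u$: this is clear if $\gamma=0$, and otherwise its linear term is non-zero. It has at most $7$ roots, and $u$ determines $v$.
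\end{proof}

We also need Pl\"unnecke's inequality; see \cite[Corollary 6.29]{TV}, or \cite{Petridis} for a short proof. Here $X^{(\ell)}$ denotes the set of products of $\ell$ elements of $X$, with repetition allowed.

\begin{theorem}\label{thm:Pl}
If $X$ is a finite non-empty subset of an abelian group and $|X/X|\leq K|X|$, then $|X^{(\ell)}|\leq K^\ell|X|$ for all $\ell\geq1$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We must bound the size of
\[
S=\{(x_1/d,-x_2/d): x_1,x_2\in X,\ x_1-x_2=d\}\subset L.
\]

\textbf{Step 1.} Choose a maximal subset $T\subset S$ in which distinct points are at distance greater than $1/150$. Every point of $S$ is within $1/150$ of a point of $T$, so $|S|\leq7|T|$ by Lemma \ref{lem:small}. We may therefore assume that $|T|\geq k$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:sep}
\max(\|s\|,\|t\|)\leq453\,\|s/t\|\qquad\text{for distinct }s,t\in T.
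\end{equation}

\textbf{Step 2.} Fix an ordering of $T$ along which $\|\cdot\|$ is non-decreasing, and put $m=1000$. To each $k$-element subset of $T$, listed in this order as $s_0,\dots,s_{k-1}$, assign the point
\begin{equation}\label{eq:digits}
s_0\,s_1^{m}\,s_2^{m^2}\cdots s_{k-1}^{m^{k-1}}.
\end{equation}
We claim that different subsets give different points. Suppose that two different lists $(s_i)$ and $(t_i)$ give the same point. Let $j$ be the largest index with $s_j\neq t_j$, and put $\delta=\|s_j/t_j\|>0$. The ordering and \eqref{eq:sep} show that $\|s_i\|,\|t_i\|\leq453\delta$ for all $i\leq j$. After cancelling the factors with $i>j$, we obtain
\[
m^j\delta=\big\|(s_j/t_j)^{m^j}\big\|=\Big\|\prod_{i<j}(t_i/s_i)^{m^i}\Big\|\leq906\,\delta\sum_{i<j}m^i\leq\frac{906}{999}\,m^j\delta,
\]
a contradiction.

\textbf{Step 3.} The exponents in \eqref{eq:digits} sum to $\ell$, so all these points lie in $d^{-\ell}X^{(\ell)}\times(-d)^{-\ell}X^{(\ell)}$. By Step 2 and Theorem \ref{thm:Pl},
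\[
\left(\frac{|T|}{k}\right)^k\leq\binom{|T|}{k}\leq|X^{(\ell)}|^2\leq(K^\ell|X|)^2.
\]
Since $|S|\leq7|T|$, the lemma follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:RNZ}}

In the other direction, a large subset of a difference set must have a popular difference. To see this we use the four-cycle count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, together with a standard observation in the style of Katz and Koester \cite{KK}: each element of $D=A-A$ is a difference of two elements of $D$ in at least $|A|$ ways.

\begin{lemma}\label{lem:paths}
Let $A$ be a finite non-empty subset of a field, let $X\subset D=A-A$, and let $M\geq1$. If every $d\neq0$ has at most $M$ representations as a difference of two elements of $X$, then
\[
|X|^{10}\leq(2M)^5|D|^9.
\]
\end{lemma}

\begin{proof}
For a finite set $Y$, let $e(Y)$ count the pairs $(y,z)\in Y\times Y$ with $y-z\in X$. By the Cauchy-Schwarz inequality, $e(Y)^2$ is at most $|Y|$ times the number of triples $(y,y',z)\in Y^3$ with $y-z,\,y'-z\in X$. At most $|Y|^2$ of these triples have $y=y'$. For fixed $y\neq y'$ there are at most $M$ choices of $z$, because $y-y'=(y-z)-(y'-z)$. Thus
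\begin{equation}\label{eq:KST}
e(Y)^2\leq2M|Y|^3.
\end{equation}

Write each $x\in X$ as $a_x-b_x$ with $a_x,b_x\in A$. The pairs $(a_x,b_x)$ show that $e(A)\geq|X|$. The pairs $(a_x-a,\,b_x-a)$ with $x\in X$ and $a\in A$ are all distinct, so $e(D)\geq|A||X|$. Applying \eqref{eq:KST} to $A$ and to $D$ gives
\[
|X|^2\leq2M|A|^3,\qquad |A|^2|X|^2\leq2M|D|^3.
\]
Multiply the square of the first inequality by the cube of the second.
\end{proof}

Finally, we quote the Balog-Szemer\'edi-Gowers theorem in Schoen's form \cite{Schoen}, although any version with polynomial bounds would do.

\begin{theorem}\label{thm:BSG}
If $B$ is a finite non-empty subset of a multiplicative abelian group and $E^*(B)=|B|^3/K$, then some $X\subset B$ satisfies $|X|\gg|B|/K$ and $|X/X|\ll K^4|X|$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=A-A$. We first pass to a number field. Let $R$ be the $\mathbb Q$-algebra generated by $A$ and the numbers $1/(d-d')$ for distinct $d,d'\in D$. By the Nullstellensatz, the quotient of $R$ by a maximal ideal is a number field $F$. The quotient map is injective on $D$, since each $d-d'$ is a unit of $R$. Replacing $A$ by its image therefore preserves $|D|$ and does not decrease $E^*(D)$. So we may assume that $A\subset F$.

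Put $B=D\setminus\{0\}$ and $E^*(B)=|B|^3/K$, and take $X\subset B$ as in Theorem \ref{thm:BSG}. Apply Lemma \ref{lem:key} with $k=20$, so that $\ell$ is an absolute constant. It shows that the hypothesis of Lemma \ref{lem:paths} holds with some $M\ll(K^{4\ell}|D|)^{1/10}$. Hence
\[
(|D|/K)^{10}\ll|X|^{10}\ll M^5|D|^9\ll K^{2\ell}|D|^{19/2}.
\]
This rearranges to $K\gg|D|^c$ with $c=1/(4\ell+20)$.\footnote{Thus $c>10^{-58}$. We have made no attempt to optimise this value.} At most $4|D|^2$ of the quadruples counted by $E^*(D)$ contain a zero, so
\[
E^*(D)\leq\frac{|D|^3}{K}+4|D|^2\ll|D|^{3-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RNZ}]
Since $|A-A|\geq|A|$, Theorem \ref{thm:main} provides an absolute constant $n_0\geq3$ such that, whenever $|A|\geq n_0$,
\[
E^*(A-A)\leq|A-A|^3|A|^{-c/2}\leq|A-A|^3\exp\left(-\tfrac c2\log^{1/3-\eps}|A|\right).
\]
If $|A|<n_0$, then $E^*(A-A)\leq|A|^8\leq n_0^5|A|^3$. So we may take $C'=c/2$ and $C''=n_0^5$, for every $\eps>0$.
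\end{proof}

The bound for sum sets in \cite{RNZ} improves in the same way, by the symmetrisation used there.

\begin{cor}\label{cor:sums}
Every $A\subset\mathbb C$ satisfies
\[
E^*(A+A)\ll(|A+A|+|A-A|)^{3-c}.
\]
Moreover, both $E^*(A+A)$ and $E^*(A-A)$ are $O(|A|^{6-2c})$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $A'=A\cup(-A)$. The set $A'-A'$ contains both $A+A$ and $A-A$, and its size is at most $2|A+A|+|A-A|\leq3|A|^2$.
\end{proof}

\section{Structural sum-product consequences}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The Cauchy-Schwarz inequality, applied to the products or to the ratios of the non-zero elements of $B$, gives
\[
|B|^4\ll E^*(B)\min\{|BB|,|B/B|\}.
\]
By Corollary \ref{cor:sums} and the hypothesis, the right side is $O(|A|^{8-2c})$. Taking fourth roots gives $|B|\ll|A|^{2-c/2}$.
\end{proof}

\end{document}
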